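# Periodic colorings of infinite graphs: optimal counterexamples and a five color theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ we construct an infinite $3$-arc-transitive $d$-regular graph whose automorphism group has no proper quasi-transitive subgroup. We also construct a $d$-regular Cayley graph with chromatic number $3$ and periodic chromatic number exactly $d+1$. This answers the questions of Abrishami, Esperet, Giocanti, Hamann, Knappe and Möller on periodic edge-colorings, periodic $2$-factors and the number of colors. On the positive side, we prove that every one-ended quasi-transitive planar graph has a periodic proper $5$-coloring.

## 1. Introduction

Graphs are simple, locally finite and, unless stated otherwise, connected. A group of automorphisms is *quasi-transitive* if it has finitely many vertex orbits. A coloring, orientation or other structure on a graph $G$ is *periodic* if a quasi-transitive group preserves it. Let $\chi_{\rm per}(G)$ be the least number of colors in a periodic proper vertex-coloring, or $\infty$ if there is none.

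### Previous results

Abrishami et al. [1] proved the following.

* Some Cayley graph of Thompson's group $V$ has no periodic orientation and no periodic non-constant vertex-coloring (Corollary 3.5).
* If $G$ is quasi-transitive and bipartite, then $\chi_{\rm per}(G)\le2$. If $\chi_{\rm per}(G)$ is finite, then it is at most $\Delta(G)+1$ (Lemmas 2.9 and 2.7).
* There are graphs with $\chi=3k$ and $4k\le\chi_{\rm per}<\infty$ (Section 4.3).
* Two-ended quasi-transitive graphs satisfy $\chi_{\rm per}=\chi$ (Theorem 5.4).

They left open the following questions.

* Is $\chi_{\rm per}$, when finite, bounded by a function of $\chi$? This was open even for the function $\frac43\chi+1$ (Problem 4.9).
* Does every non-trivial quasi-transitive graph have a periodic non-constant edge-coloring? (Problems 6.1–6.3.)
* Does every infinite $4$-regular vertex-transitive graph have a periodic $2$-factor? (Problem 6.5.)

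Bowen and Lyons asked whether quasi-transitive planar graphs have periodic $4$-colorings [9, Question 4.8]. With infinitely many ends, $\chi_{\rm per}$ can be infinite [1]. With one end, Waite [10] proved that it is finite. In the Euclidean case five colors suffice [9, 10], by a theorem of Thomassen [7]. That argument does not carry over to the hyperbolic case, because the genus of the quotient surface grows in finite covers. To my knowledge, no bound independent of the graph has been published there.

### New results

**Theorem A.** *Let $T$ be a locally finite tree of minimum degree at least $3$. Let $\Lambda\le\operatorname{Aut}(T)$ be quasi-transitive with finite vertex stabilizers, let $\Lambda_0$ be a normal subgroup of finite index, and let $g\in\mathbb N$. There is a normal subgroup $N$ of $\Lambda$, contained in $\Lambda_0$, such that $T\to G=N\backslash T$ is a covering and:*

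1. *$G$ is infinite, has girth at least $g$, and is $3$-colorable;*
2. *$\operatorname{Aut}(G)=\Lambda/N$;*
3. *a subgroup of $\operatorname{Aut}(G)$ is quasi-transitive if and only if it contains $\Lambda_0/N$.*

**Corollary B.** *For all $d\ge3$ and $g$, there is an infinite $3$-arc-transitive $d$-regular graph of girth at least $g$ whose automorphism group has no proper quasi-transitive subgroup.*

Every periodic structure on this graph is invariant under all automorphisms. So its periodic vertex-colorings and edge-colorings are constant, it has no periodic orientation, and it has no periodic $k$-factor for $0<k<d$. Problems 6.1–6.3 and 6.5 therefore have negative answers.

**Corollary C.** *Every finite graph $B$ of minimum degree at least $3$ has an infinite $3$-colorable cover $G$, of arbitrarily large girth, whose periodic colorings, orientations and spanning subgraphs are exactly the lifts of those of $B$. For $B=K_{d+1}$ with $d\geq 3$, one obtains a $2$-arc-transitive $d$-regular Cayley graph with*
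$$\chi(G)=3,\qquad \chi_{\rm per}(G)=d+1.$$

This answers Problem 4.9 negatively. Both values are extremal, by the lemmas of [1] quoted above. Proposition 4.1 shows that the answer is also negative for graphs of finite treewidth.

**Theorem D.** *Every one-ended quasi-transitive planar graph satisfies $\chi_{\rm per}\le5$. If it has polynomial growth (the Euclidean case), then $\chi_{\rm per}\le4$.*

The main step is that every triangulation of a closed orientable surface has a $5$-colorable finite cover. The Euclidean bound is a short consequence of the Four Color Theorem and may be folklore. I do not settle whether four colors suffice in the hyperbolic case.

## 2. Two lemmas on trees

For a translation $r$ of a tree, write $A(r)$ for its axis and $|r|$ for its translation length. For a path $J$, write $|J|$ for its number of edges.

The first lemma is a version of Greendlinger's lemma [4, Theorem V.4.4]. Since $\Lambda$ may have torsion and non-trivial edge stabilizers, we include a proof, using tracks in the manner of Dunwoody [3].

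**Lemma 2.1.** *Let $R$ be a set of translations of a tree $T$, each of length greater than $20$, that is invariant under conjugation by $N=\langle R\rangle$. Suppose that*
$$|A(r)\cap A(r')|<|r|/20\quad\text{for all distinct }r,r'\in R.\tag{1}$$
*Then for every $\nu\in N\setminus\{1\}$ and every vertex $v$, some $r\in R$ satisfies $|[v,\nu v]\cap A(r)|>0.8|r|$.*

*Proof.* Condition (1) implies $R\cap R^{-1}=\emptyset$. Write $\nu=s_1\cdots s_k$ with $s_i\in R^{\pm1}$ and $k$ minimal. Let $\Sigma$ be a triangulated disc with $k$ holes and a base vertex $*$ on its outer boundary. Define $\rho:\pi_1(\Sigma,*)\to N$ by sending the standard loops around the holes to $s_1,\dots,s_k$. The outer boundary loop is sent to $\nu$.

The group $\pi_1(\Sigma)$ acts freely on the universal cover. We can therefore choose a $\rho$-equivariant map from the $1$-skeleton of this cover to $T$ such that:

* vertices go to vertices, and edges go linearly to possibly trivial geodesics;
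* each lifted hole boundary goes monotonically onto the axis of the corresponding conjugate of $s_i$;
* the based lift of the outer loop goes monotonically onto $[v,\nu v]$.

The boundary of a triangle maps onto a tripod, so each edge midpoint of $T$ has zero or two preimages on it. Join these pairs by disjoint arcs, equivariantly. Project to $\Sigma$ and discard closed curves. We obtain disjoint arcs with ends in $\partial\Sigma\setminus\{*\}$. The two ends of a lifted arc have the same image in $T$, and hole $i$ carries exactly $|s_i|$ arc ends.

By monotonicity, no arc cuts off a disc from $\Sigma\setminus\{*\}$. Group the arcs into *bands*, their parallelism classes in $\Sigma\setminus\{*\}$.

*A band from hole $i$ to a hole $j$ has fewer than $|s_i|/20$ arcs.* Suppose otherwise, and lift the band. Let $s,s'$ be the conjugates of $s_i,s_j$ at its two ends. Their axes share at least $|s|/20$ edges, along which $s$ and $s'$ translate in opposite directions. By (1), $s'=s^{-1}$. If $i=j$, then $s$ is conjugate in $N$ to $s^{-1}$, contrary to $R\cap R^{-1}=\emptyset$. If $i\ne j$, the curve surrounding the two holes and the band has trivial image under $\rho$. Replacing its interior by a disc expresses $\nu$ as a product of $k-2$ elements of $R^{\pm1}$, contrary to minimality.

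Keep one arc from each band. Collapse each hole to a vertex and the outer boundary to a vertex $\infty$. This gives a possibly disconnected multigraph on the sphere. Every disc face has at least three sides, except possibly the face at $*$.

*Some hole has degree at most $5$ and at most one edge to $\infty$.* There are two cases.

* Suppose every hole has at most one edge to $\infty$. Euler's formula gives $E\le3V-4$, so $\sum(6-\deg)\ge8$. The vertex $\infty$ contributes at most $6$, so some hole has degree at most $5$.
* Otherwise, two edges from a hole $h$ to $\infty$ bound a disc $\Omega$ on the side away from $*$. Choose $\Omega$ minimal under inclusion. Every hole inside $\Omega$ then has at most one edge to $\infty$. Delete everything outside $\Omega$. The only exceptional face is now a bigon, so $E\le3V-5$ and $\sum(6-\deg)\ge10$. The vertices $h$ and $\infty$ contribute at most $4$ each, so some hole inside $\Omega$ has degree at most $5$.

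Let $i$ be such a hole. Five bands leading to holes cannot account for its $|s_i|$ arc ends. So it has one band to the outer boundary, and this band has more than $|s_i|-4|s_i|/20$ arcs. Lifting it proves the lemma. ∎

Now let $T$ and $\Lambda$ be as in Theorem A, and fix a vertex $o$.

**Lemma 2.2.** *Let $\mathcal A$ be a finite set. For all large $n$, there are paths $U_c$ $(c\in\mathcal A)$ of length $n$ starting at $o$ such that, for $\gamma\in\Lambda$,*
$$|\gamma U_c\cap U_{c'}|<\ell:=\lceil\sqrt n\,\rceil\quad\text{unless }c=c'\text{ and }\gamma=1.$$

*Proof.* Let $M$ bound the orders of the vertex stabilizers, and let $\Delta$ be the maximum degree. Stabilizers are finite and there are finitely many orbits, so there is $b$ such that no non-trivial element of $\Lambda$ fixes a ball of radius $b$ pointwise.

Take independent non-backtracking random walks from $o$, revealed one after another and one step at a time. Each available step has conditional probability between $1/\Delta$ and $1/2$. Fix the positions of two subwalks of length $\ell$, and match them in the same or in opposite directions. There are $O(n^2)$ such matchings. We bound the probability that an element of $\Lambda$ realizes a given one.

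For the identity matching we need only consider $\gamma\ne1$. Given the first vertex of the subwalk, there are at most $M$ candidates. From any position, the vertices reachable in the next $2b+1$ steps include a ball of radius $b$, and hence a vertex moved by $\gamma$. The probability is thus at most
$$M\bigl(1-\Delta^{-(2b+1)}\bigr)^{\lfloor \ell/(2b+1)\rfloor}.$$

For any other matching, pass to matched subwalks $P,Q$ of length $\lfloor\ell/3\rfloor$ such that every vertex of $Q$ is revealed after its partner in $P$. This is immediate for different walks or for a non-zero shift. For a reversal within one walk, take $Q$ on one side of the center of the reversal. Once the first vertex of $Q$ is revealed, at most $M$ elements carry its partner to it. For each of them, every further step of $Q$ is prescribed by what has already been revealed. The probability is at most $M2^{-\lfloor\ell/3\rfloor}$.

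Both bounds are $o(n^{-2})$, so the union bound finishes the proof. ∎

## 3. Proof of Theorem A

We use finitely many relators to control the automorphism group, and infinitely many to remove subgroups of finite index. The idea of removing all finite quotients by an infinite small cancellation presentation goes back to Pride [5].

The groups $\Lambda$ and $\Lambda_0$ act properly and cocompactly on $T$, so they are finitely generated. Let $x_1,\dots,x_m$ generate $\Lambda$, put $x_0=1$, and let $S_0$ be a finite generating set of $\Lambda_0$. Put $S=S_0\cup\{x_0^{\pm1},\dots,x_m^{\pm1}\}$. Choose an integer $D\ge 1$ such that every vertex is within $D$ of $\Lambda_0o$, and $d(o,xo)\le D$ for all $x\in S$.

Apply Lemma 2.2 to the alphabet
$$\mathcal A=\{p,q,a_0,b_0,\dots,a_{m+2},b_{m+2}\}.$$
For each letter $c$, choose an element of $\Lambda_0$, also written $c$, such that $co$ is within $D$ of the last vertex of $U_c$. Put $K=\ell+2D$. Then $K/n\to0$. We take $n$ large throughout, and in particular $n\ge100K$.

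### Step 1. Blocks and axes

A *block* is a pair $(\gamma,c)\in\Lambda\times\mathcal A$, viewed as the directed path $\gamma U_c$. Distinct blocks share fewer than $\ell$ edges. The *core* of a block is obtained by deleting $K$ edges at each end.

Consider an expression $r=c_1y_1\cdots c_ty_t$ with $c_i\in\mathcal A$ and $y_i\in S$. Extend both sequences periodically to all $i\in\mathbb Z$. Put $\gamma_1=1$, $\gamma_{i+1}=\gamma_ic_iy_i$ and $B_i=(\gamma_i,c_i)$. Then $rB_i=B_{i+t}$.

Consecutive blocks are distinct, and the end of $B_i$ is within $2D$ of the start of $B_{i+1}$. The nearest-point projection of $B_{i+1}$ onto $B_i$ has diameter less than $\ell$. It therefore lies at distance less than $K$ from the end of $B_i$. Symmetrically, the projection of $B_i$ onto $B_{i+1}$ lies at distance less than $K$ from the start of $B_{i+1}$.

Hence the cores, joined in order by geodesic *connectors* of length at most $3K$, form a line without backtracking. So $r$ is a translation with this line as its axis, and
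$$t(n-2K)\le|r|\le t(n+K).\tag{2}$$
We call the $B_i$ the blocks of this line, and the $\gamma B_i$ the blocks of its translate by $\gamma\in\Lambda$.

Take two such lines, with intersection $J$. Any $5K$ consecutive edges of either line include at least $K\geq\ell$ edges of a single core. Thus a core of one line that meets $J$ in at least $5K$ edges belongs to a block of both lines. It follows that the common blocks are consecutive, and in the same order, on both lines.

If there are $s$ common blocks, then $J$ is covered by their cores, at most $s+1$ connectors, and at most two pieces of cores of length less than $5K$. Therefore
$$s(n-2K)\le |J|\le s(n+K)+13K.\tag{3}$$
In particular, **the lines have a common block if and only if $|J|\ge n/2$.**

### Step 2. The relators

Put $k=100(m+1)$. For $j>m+2$, put $a_j=a_{m+2}$ and $b_j=b_{m+2}$. For $j\ge0$ define
$$W_j=b_j\prod_{i=1}^{1000}\bigl(a_j^{\,1000(k+j)+i}\,b_j\bigr).$$

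List the countably many proper finite-index subgroups of $\Lambda_0$ as $H_{m+2},H_{m+3},\dots$. For $j\geq m+2$, choose $z_j\in S_0\cup\{1\}$ with $W_jz_j\notin H_j$. Define
$$
r_j=\begin{cases}
p\,x_j\,q\,x_j^{-1}\,W_j&0\le j\le m,\\
p\,W_j&j=m+1,\\
W_jz_j&j\ge m+2.
\end{cases}
$$
These elements lie in $\Lambda_0$, because $\Lambda_0$ is normal. They have the form considered in Step 1. Let $A_j=A(r_j)$, let $R$ be the set of all $\Lambda$-conjugates of the $r_j$, and let $N=\langle R\rangle$.

The number of letters from $\mathcal A$ in $r_j$ is
$$t_j=10^6(k+j)+501501+e_j,$$
where $e_j=2,1,0$ in the three cases. The $t_j$ are strictly increasing and independent of $n$, and $t_{m+1}\le1.01t_0$. Put $L=|r_0|$. For large $n$, (2) gives
$$L=|r_0|<\dots<|r_{m+1}|<1.1L,\qquad |r_j|>|r_{m+1}|\quad(j\ge m+2).\tag{4}$$

In the periodic letter sequence of $r_j$, any string of at least $t_j/100$ consecutive letters contains a factor $b_ja_j^eb_j$ with $e\ge1$. The exponent $e$ determines both $j$ and the position of the factor modulo $t_j$.

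Suppose $A_j$ and $\gamma A_{j'}$ have at least $t_j/100$ common blocks. Then $j=j'$, and $\gamma$ sends some block $B_i$ of $A_j$ to a block $B_{i+ht_j}$. Hence $\gamma=r_j^h$. If they have fewer common blocks, then (2) and (3) give
$$|A_j\cap\gamma A_{j'}|\le \frac{t_j}{100}(n+K)+13K<\frac{|r_j|}{20}.$$
So $R$ satisfies (1), and the stabilizer of $A_j$ in $\Lambda$ is $\langle r_j\rangle$.

By Lemma 2.1, every non-trivial element of $N$ moves every vertex by more than $0.8L$. It is therefore a translation of length greater than $0.8L$. Thus $T\to G=N\backslash T$ is a covering, and $G$ is simple with girth at least $g$ once $n$ is large.

### Step 3. Three colors

Fix a root in $G$, and let $f(v)$ be the distance from $v$ to the root. We claim that each vertex $v$ has at most two neighbors $u$ with $f(u)\le f(v)$.

Suppose it has three, $u_1,u_2,u_3$. Follow the edge $vu_i$ and then a geodesic to the root. These walks do not backtrack. Lift them to paths $P_i=[\tilde v,o_i]$ in $T$. The paths have distinct first edges, and the $o_i$ are distinct points of one $N$-orbit.

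The ends of a subpath of $P_i$ of length $h$ project to vertices at distance at least $h-1$ in $G$. If the subpath lies in $A(r)$ with $r\in R$, and $h\le|r|$, then this distance is also at most $|r|-h$. Consequently
$$|P_i\cap A(r)|\le(|r|+1)/2\le0.6|r|.$$

For $i=2,3$, Lemma 2.1 gives $s_i\in R$ whose axis shares more than $0.8|s_i|$ edges with $[o_1,o_i]$. This axis must pass through $\tilde v$ and follow both $P_1$ and $P_i$ for more than $0.2|s_i|$ edges. By (1), $s_2=s_3$. A line then contains three edges at $\tilde v$, which is impossible. This proves the claim.

Order the vertices by non-decreasing $f$. Each vertex has at most two earlier neighbors, so greedy coloring uses at most three colors. There is no last vertex, since the minimum degree is at least $3$. This proves part 1.

### Step 4. The automorphism group

We first show that every non-trivial $\nu\in N$ with $|\nu|\le1.1L$ lies in $R^{\pm1}$. Take $v\in A(\nu)$. By Lemma 2.1, $[v,\nu v]$ contains a segment $[y,y']$ of an axis $A(s)$, with $s\in R^{\pm1}$ and $0.8|s|<d(y,y')\le|s|$. Let $y$ be the end nearer to $v$, and choose the sign so that $s$ translates from $y$ towards $y'$. Then
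$$d(sv,\nu v)\le d(v,y)+d(sy,y')+d(y',\nu v)<|\nu|-0.6|s|\le0.5L.$$
Hence $\nu=s$.

Every automorphism of $G$ lifts to an automorphism $h$ of $T$ normalizing $N$. We must show that $h\in\Lambda$. Conjugation by $h$ preserves translation lengths. By (4) and the previous paragraph, $h$ permutes the $\Lambda$-translates of $A_j$ for each $j\le m+1$.

Put $\Gamma=\Lambda/N$. The stabilizer of $A_j$ lies in $N$, so the $N$-orbits of its translates are indexed bijectively by $\Gamma$. Write them as $C_j(\gamma)=N\gamma A_j$. There are permutations $\varphi_j$ of $\Gamma$ such that
$$hC_j(\gamma)=C_j(\varphi_j(\gamma))\qquad(0\le j\le m+1).$$

Call two of these orbits, with different indices, *linked* if they contain lines sharing at least $n/2$ edges. The map $h$ preserves this relation. By Step 1, being linked means having a common block. The letters $a_j,b_j$ are different for different $j\leq m+1$, so the letter of that block is $p$ or $q$.

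The $p$-blocks occurring in $C_j(\gamma)$ are the $(\delta,p)$ with $\delta\in N\gamma$. For $j\le m$, its $q$-blocks are the $(\delta,q)$ with $\delta\in N\gamma px_j$. For $j=m+1$ it has none.

Thus $C_j(\gamma)$ is linked to $C_{m+1}(\gamma')$ exactly when $\gamma=\gamma'$ in $\Gamma$. So all the $\varphi_j$ equal one permutation $\varphi$. For $1\le j\le m$, the orbit $C_j(\gamma)$ is linked to $C_0(\gamma')$ exactly when $\gamma'\in\{\gamma,\gamma px_jp^{-1}\}$. Hence
$$\varphi(\gamma\,px_jp^{-1})=\varphi(\gamma)\,px_jp^{-1}.$$
The elements $px_jp^{-1}$ generate $\Gamma$, so $\varphi$ is a left multiplication. After composing $h$ with an element of $\Lambda$, we may assume that $\varphi$ is the identity.

Let $z$ be the midpoint of the finite segment $A_0\cap A_{m+1}$. For $\gamma\in\Lambda$, the lines $h\gamma A_0$ and $h\gamma A_{m+1}$ have a common block $(\delta,p)$ with $\delta\in N\gamma$. Since $p$ occurs once in each of $r_0$ and $r_{m+1}$, these lines are $\delta A_0$ and $\delta A_{m+1}$. Therefore
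$$hz'\in Nz'\quad\text{for every }z'\in\Lambda z.$$

After composing with an element of $N$, assume $hz=z$. If $h$ fixes $z'\in\Lambda z$, and $z''\in\Lambda z$ is within $4D+2$ of $z'$, then $d(z'',hz'')\le8D+4<0.8L$. So $h$ fixes $z''$ too. Every vertex is within $2D+\frac12$ of $\Lambda z$, so such steps connect all of $\Lambda z$. Thus $h$ fixes $\Lambda z$ pointwise. As $T$ has no leaves, every vertex lies between two points of $\Lambda z$, and hence $h=1$. This proves part 2.

### Step 5. Quasi-transitive subgroups

The group $\Lambda/N$ acts quasi-transitively on $G$ with finite vertex stabilizers. Its quasi-transitive subgroups are therefore exactly its subgroups of finite index. Since $r_j\notin H_j$ for $j\ge m+2$, the group $\Lambda_0/N$ has no proper subgroup of finite index. So a subgroup of $\Lambda/N$ has finite index exactly when it contains $\Lambda_0/N$. This proves part 3. ∎

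## 4. The counterexamples

Let $B$ be a finite graph of minimum degree at least $3$, with universal cover $T$ and deck group $F$. Let $\Lambda$ consist of all lifts of automorphisms of $B$. Then $\Lambda/F=\operatorname{Aut}(B)$, and $\Lambda$ satisfies the hypotheses of Theorem A. If $B$ is $s$-arc-transitive, then $\Lambda$ is transitive on the $s$-arcs of $T$.

*Proof of Corollary B.* Take $B=K_{d,d}$, which is $3$-arc-transitive, and $\Lambda_0=\Lambda$. ∎

*Proof of Corollary C.* Take $\Lambda_0=F$. A structure on $G$ is periodic exactly when it is $F/N$-invariant, that is, when it is lifted from $B$. In particular $\chi_{\rm per}(G)=\chi(B)$.

Let $B=K_{d+1}$. Then $G$ is $2$-arc-transitive. The preimage in $\Lambda/N$ of a regular cyclic subgroup of $\operatorname{Aut}(B)$ acts regularly on $V(G)$, so $G$ is a Cayley graph. Finally, $G$ is not bipartite, since otherwise $\chi_{\rm per}(G)=2$. ∎

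For finite treewidth there is a direct construction, based on the argument of [1, Claim 4.2].

**Proposition 4.1.** *For every $k\ge2$ there is a graph of finite treewidth with $\chi=3$ and $\chi_{\rm per}=k+1$.*

*Proof.* Direct the $3$-regular tree so that every vertex $u$ has one parent $u^+$ and two children. Take vertices $(u,i)$ for $0\le i\le k+1$, and join:

* $(u,0)$ to $(u,i)$ for $1\le i\le k$;
* $(u,i)$ to $(u',j)$ when $u,u'$ are siblings and $i,j\in\{1,\dots,k\}$ are distinct;
* $(u,k+1)$ to $(u,1)$ and to $(u^+,0)$.

Attach $i$ leaves to $(u,i)$. The $2$-connected subgraphs have bounded size, so the treewidth is finite. On non-leaves, the automorphisms are exactly the maps $(u,i)\mapsto(\alpha u,i)$, where $\alpha$ is an automorphism of the directed tree.

For a $3$-coloring, give every $(u,0)$ color $3$. In each pair of siblings, give the vertices with $1\le i\le k$ color $1$ over one sibling and color $2$ over the other. Extend greedily to the vertices $(u,k+1)$ and then to the leaves.

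For a periodic $(k+1)$-coloring, give $(u,i)$ color $i$ for $i\le k$, give $(u,k+1)$ color $2$, and give the leaves color $0$.

Now let $c$ be any periodic proper coloring. Each generation of the tree is infinite, so some color-preserving $\alpha$ maps a vertex to a different vertex of the same generation. Passing to ancestors, $\alpha$ maps some $w$ to its sibling $w'$. Then $c(w,i)=c(w',i)$ for all $i$, so $c(w,0),\dots,c(w,k)$ are distinct. Thus $\chi_{\rm per}=k+1$. In particular the graph is not bipartite. ∎

## 5. Five colors on a finite cover

**Theorem 5.1.** *Every simplicial triangulation of a closed orientable surface of positive genus has a finite unbranched cover whose graph is $5$-colorable.*

Induced even cycles colored with two colors also appear in [7, 9]. Here we remove them layer by layer, and use covers to handle parity and chords.

A *partial surface* is a finite, possibly disconnected simplicial complex in which every vertex link is a cycle or a disjoint union of paths. We allow the empty union and one-vertex paths. A vertex is *interior* if its link is a cycle, and is a *boundary vertex* otherwise. A coloring is *good* if it is proper, uses colors in $\{1,\dots,5\}$, and gives boundary vertices colors in $\{1,2,3\}$.

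**Lemma 5.2.** *If every component of a partial surface $X$ has a boundary vertex, then some finite cover of $X$ has a good coloring.*

*Proof.* We use lexicographic induction on:

1. the number of interior vertices;
2. the number of edges lying in two triangles;
3. $\sum_v\max(0,c_v-1)$, where $c_v$ is the number of components of the link of $v$.

Components can be treated separately, since taking copies makes the numbers of sheets equal. So assume $X$ is connected.

*Gluing.* Suppose $X$ arises from a partial surface $Y$ by identifying two disjoint simplices $\sigma',\sigma''$. Assume these are two vertices or two edges, and that all their vertices are boundary vertices in both $Y$ and $X$. Suppose an $n$-sheeted cover of $Y$ has a good coloring.

Take six copies of this cover, and apply the six permutations of $\{1,2,3\}$ to their colors. Each proper $\{1,2,3\}$-coloring of the simplex now occurs equally often on lifts of $\sigma'$ and on lifts of $\sigma''$: $2n$ times for a vertex, and $n$ times for an edge. Pair lifts with equal colorings and identify them. The result is a $6n$-sheeted cover of $X$ with a good coloring.

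*Case 1: some vertex has a disconnected link.* Split it into two vertices, dividing the components of the link between them so that each gets at least one. The third parameter decreases, and the first two are unchanged. Every resulting component contains one of the two new boundary vertices. Apply induction and glue.

If Case 1 does not apply, then $X$ is a vertex, an edge, or a compact surface with non-empty boundary. The first two possibilities are trivial, so assume the third.

*Case 2: an edge in two triangles joins two boundary vertices.* Cut along this edge, doubling it and its ends. The second parameter decreases, and the first is unchanged. Apply induction and glue.

*Case 3: $X$ is a disc.* Thomassen [8] proved that a triangulated disc can be colored from any lists of size $3$ on the boundary and size $5$ in the interior. So $X$ itself has a good coloring.

*Case 4: none of the above.* Every edge between boundary vertices lies in $\partial X$. No triangle has three boundary vertices, since $X$ would then be that triangle. So $\partial X$ is a full subcomplex.

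Let $Y$ be the subcomplex spanned by the interior vertices. Fullness implies that $X\setminus\partial X$ deformation retracts onto $Y$. Hence $Y\hookrightarrow X$ is a homotopy equivalence. Every vertex of $Y$ adjacent to $\partial X$ is a boundary vertex of $Y$, and there is at least one such vertex. So $Y$ has fewer interior vertices than $X$.

By induction, some finite cover of $Y$ has a good coloring. By the homotopy equivalence, this cover extends to a finite cover of $X$.

Since $X$ is not a disc, its boundary circles are non-trivial in the free group $\pi_1(X)$. Free groups are residually finite $2$-groups. Thus in some finite regular cover of $X$, every boundary circle lifts only with even degree. Pass to a common finite cover of these two covers.

Color the boundary circles alternately with $4$ and $5$, and use the lifted good coloring over $Y$. The neighbors of the boundary have colors in $\{1,2,3\}$, so this coloring is proper. Exchanging $1$ with $4$ and $2$ with $5$ makes it good. ∎

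*Proof of Theorem 5.1.* Let $X$ be the triangulation and $C$ a shortest non-contractible cycle. It has no chord and does not bound a face, so it is a full subcomplex. The subcomplex $Y$ spanned by the other vertices is therefore a deformation retract of $X\setminus C$. Since $C$ is an essential simple closed curve, the fundamental group of each component of $Y$ injects into $\pi_1(X)$.

Vertices of $Y$ adjacent to $C$ are boundary vertices of $Y$, and every component contains one. By Lemma 5.2, each component has a connected finite cover with a good coloring.

Scott [6] proved that every finitely generated subgroup of a surface group is an intersection of subgroups of finite index. Consequently, if $A\le\pi_1(X)$ is finitely generated and $A'\le A$ has finite index, then some finite-index normal subgroup $M$ of $\pi_1(X)$ satisfies $M\cap A\le A'$.

Apply this to the chosen covers of the components of $Y$ and to the connected double cover of $C$, and intersect the resulting subgroups. In the corresponding finite cover of $X$, the preimage of $Y$ has a good coloring, and the preimage of $C$ induces a disjoint union of even cycles. Color these cycles with $4$ and $5$. ∎

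## 6. Proof of Theorem D

Let $G$ be one-ended, quasi-transitive and planar. We reduce to the $3$-connected case, as is also done in [10].

### Reduction to a 3-connected graph

For a vertex set $A$, let $\partial A$ be its set of neighbors outside $A$. We claim that finite connected sets with $|\partial A|\le2$ have bounded size.

By quasi-transitivity there are constants $D,b$ with the following properties:

* every vertex is within $D$ of a bi-infinite geodesic;
* two neighbors of a vertex $x$ that lie in the same component of $G-x$ are joined there by a path of length at most $b$.

Suppose $A$ contains a vertex at distance more than $D+b+1$ from $\partial A$. A nearby bi-infinite geodesic leaves $A$ through two vertices $x,y$, so $\partial A=\{x,y\}$ and $d(x,y)>2b+2$. The two neighbors of $x$ on this geodesic lie in the unique infinite component of $G-x$, and exactly one of them is in $A$. A path of length at most $b$ between them in $G-x$ must contain $y$. This gives $d(x,y)\le b+1$, a contradiction. The claim follows because degrees are bounded.

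Now suppose $G$ is $k$-connected, with $k\in\{1,2\}$. Call a non-empty finite connected set $A$ *small* if $|\partial A|\le k$. If two small sets meet, then
$$|\partial(A\cup A')|\le|\partial A|+|\partial A'|-|\partial(A\cap A')|\le k.$$
If they are disjoint and adjacent, then $|\partial(A\cup A')|\le2k-2\le k$. Thus the maximal small sets are disjoint and pairwise non-adjacent, and every small set lies in one.

Delete each maximal small set $A$ and make $\partial A$ a clique. The result is a planar minor of $G$ that is quasi-isometric to $G$, and $\operatorname{Aut}(G)$ acts on it quasi-transitively. It is $(k+1)$-connected. Indeed, a separator of size at most $k$ would cut off a finite component. Together with its adjacent deleted sets, this component would form a small set of $G$ containing an undeleted vertex.

Perform this reduction for $k=1$ and then for $k=2$. We obtain a $3$-connected one-ended planar graph $G_0$, on which $\operatorname{Aut}(G)$ acts quasi-transitively. Every component of $G-V(G_0)$ is finite, and its neighborhood is a vertex or an edge of $G_0$.

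### Coloring $G_0$

By Babai's theorem [2, Theorem 4.2 and Lemma 2.2] (see also [10, Sections 2–4]), $G_0$ embeds without accumulation points in the Euclidean or hyperbolic plane, with every face bounded by a finite cycle, so that $\operatorname{Aut}(G_0)$ acts as a discrete cocompact group of isometries. Coning off each face gives an invariant simplicial triangulation $X$ of the plane.

The image of $\operatorname{Aut}(G)$ in $\operatorname{Aut}(G_0)$ is also discrete and cocompact. It is a finitely generated linear group, and hence residually finite. Only finitely many of its conjugacy classes move some vertex of $X$ by distance at most $3$. So it has an orientation-preserving subgroup $\pi$ of finite index whose non-trivial elements move every vertex by at least $4$.

Then $\pi\backslash X$ is a simplicial triangulation of a closed orientable surface of positive genus. By Theorem 5.1, after replacing $\pi$ by a subgroup of finite index, $G_0$ has a $\pi$-invariant proper $5$-coloring.

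If $G$ has polynomial growth, then the plane is Euclidean and $\pi=\langle s,t\rangle\cong\mathbb Z^2$. The simple graph $\langle s\rangle\backslash G_0$ lies on a cylinder. It is therefore $4$-colorable, by the Four Color Theorem and compactness. Under the action of $t$, its proper $4$-colorings form a non-empty one-dimensional subshift of finite type. Such a subshift has a periodic point by the pigeonhole principle, as in [1, Section 5]. So in this case we may use four colors, after replacing $\pi$ by some $\langle s,t^j\rangle$ with $j\geq 1$.

### Extension to $G$

For a vertex or edge $\sigma$ of $G_0$, let $G_\sigma$ be the finite subgraph of $G$ induced by $\sigma$ and the components of $G-V(G_0)$ whose neighborhood is exactly $\sigma$. If $\sigma$ is an edge, then $G_\sigma$ together with that edge is a minor of $G$, because the ends of $\sigma$ are joined by another path in $G_0$. In both cases planarity lets us extend the coloring of $\sigma$ to $G_\sigma$ with the same four or five colors: take any proper coloring that distinguishes the vertices of $\sigma$, and permute its colors.

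The group $\pi$ acts freely on the vertices and edges of $G_0$. For each orbit representative $\sigma$, choose such an extension. For each $\gamma\in\pi$, choose an isomorphism $f_{\gamma,\sigma}:G_\sigma\to G_{\gamma\sigma}$ by restricting an automorphism of $G$ that induces $\gamma$. Use it to transport the coloring.

Let $\delta\in\pi$ act on $G_{\gamma\sigma}$ by $f_{\delta\gamma,\sigma}f_{\gamma,\sigma}^{-1}$. These maps agree with the action of $\pi$ on $V(G_0)$, and they define an action of $\pi$ on $G$ by automorphisms. This action has finitely many vertex orbits and preserves the proper coloring just constructed. ∎
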